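\documentclass[onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\hh}{\hat h}
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\bQ}{\mathbb Q}

\begin{document}

\title{Green's function and LDOS for $N$ non-relativistic electrons near threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Green's function (GF) of two repelling electrons is known as a quadrature of the Coulomb GF, by a separation of variables that fails for three or more particles. Here the asymptotics of the imaginary part of the GF and of the local density of states (LDOS) at small energy $E$ are proved for every number of electrons, with the pre-exponential factor and the Pauli principle included. The result is expressed through an explicit finite-dimensional integral around the classical Wigner molecule and a family of positive zero-energy wave functions. The LDOS has the same energy dependence for every total spin. In atomic units it is proportional to $E^{9/4+\sqrt{13}/2}\exp(-3\sqrt2\pi/\sqrt E)$ for three electrons and to $E^{9/4+3\sqrt{13}/4+\sqrt7/2}\exp(-6\sqrt3\pi/\sqrt E)$ for four.
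\end{abstract}

\maketitle

\section{Introduction}

The closed form of the one-particle Coulomb Green's function (GF) goes back to Hostler and Pratt~\cite{Hostler}. Rusin~\cite{Rusin} integrated it over the center-of-mass momentum and obtained the GF of an electron pair, its singlet and triplet parts, and the local density of states (LDOS). His numerical results show an LDOS that is very small, but not zero, at low energies. He also noted that the method stops at two particles.

The low-energy suppression comes from tunneling through the Coulomb barrier. For one particle in a slowly decaying repulsive potential, Yafaev found the exact asymptotics in the radial case~\cite{Yafaev}. For non-radial potentials, Nakamura~\cite{Nakamura} and Wang~\cite{Wang} proved low-energy and time-decay estimates. Chen and Wang gave two-sided heat kernel bounds with unspecified constants in the exponent~\cite{Chen}. Skibsted and Wang analyzed $N$-body operators at two-cluster thresholds~\cite{Skibsted}. For three or more like charges the usual tools are WKB exponents along a path of fixed shape~\cite{Garrido} and products of pair Gamow factors~\cite{Alt}. When the net force is attractive, the semiclassical theory of Wannier~\cite{Wannier}, generalized by Kuchiev and Ostrovsky~\cite{Kuchiev}, derives power laws from the normal modes of a uniformly expanding configuration. We borrow that picture and use it under the barrier.

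In this paper we treat any number $N$ of electrons. Theorem~\ref{T1} gives the leading term of the imaginary part of the GF as $E\to0^+$, for every $N$ and without further hypotheses. Theorems~\ref{T2} and~\ref{T3} give the LDOS for total spin $S$. For $N=2,3,4$, and whenever the classical ground configuration is nondegenerate,
\begin{equation}\label{main}
\varrho_S(x;E)=\big[C_S(x)+o(1)\big]E^{\nu}\exp\Big(-\frac{\sqrt2\,\pi Z}{\sqrt E}\Big),\qquad
\nu=1+\frac14{\sum_j}'\sqrt{1+8\lambda_j}.
\end{equation}
Here $Z$ is the least Coulomb energy at unit moment of inertia. The $\lambda_j$ are the nonzero squared frequencies of the internal modes of $N$ classical electrons in a unit harmonic trap, and $C_S(x)>0$ for almost every configuration $x$. The exponential factor is the one expected from WKB arguments, and we do not claim it as new. To our knowledge the full asymptotics, the power $\nu$ and its independence of $S$ have not been obtained before for $N\ge3$.

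The calculation has three steps. A time-dependent dilation first maps the heat equation exactly onto that of a Wigner molecule with a Lorentzian coupling. We then show that the harmonic approximation gives the whole singular dependence on the width of the Lorentzian. Finally, a complex dilation justifies the saddle-point passage from imaginary time to real energy.

Section~\ref{NoSpin} carries out these steps without spin. Section~\ref{Spin} adds the Pauli principle, and Section~\ref{LDOS} evaluates the LDOS. Section~\ref{Dis} compares the result with earlier work and states its limits. A summary and two appendices follow.

\section{Green's function of $N$ electrons in absence of spin effects}\label{NoSpin}

\subsection{General form of GF}

Fix $N\ge2$. Let $\mathbf R=N^{-1/2}\sum_i\mathbf r_i$, and let $x$ collect the positions relative to the center of mass. Then $x$ lies in a Euclidean space of dimension $n=3N-3$, and $|x|^2=N^{-1}\sum_{i<j}r_{ij}^2$. In atomic units
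\begin{equation}
\hat H=-\tfrac12\nabla_{\mathbf R}^2+\hh,\qquad \hh=-\tfrac12\nabla_x^2+U(x),\qquad U=\sum_{i<j}\frac1{r_{ij}}.
\end{equation}
Let $p_z(x,y)$ be the kernel of $e^{-z\hh}$ for ${\rm Re}\,z>0$. For real $t>0$ the kernel $p_t$ is positive, jointly continuous, bounded by the free kernel and given by the Feynman--Kac formula~\cite{Simon}. The Schwarz inequality gives $|p_z|\le(2\pi\,{\rm Re}\,z)^{-n/2}$. The letters $C,c$ denote positive constants that depend only on $N$ and on any fixed test functions or compact sets.

By the spectral theorem, the retarded GF at real energy is
\begin{equation}\label{GF}
G^+(\mathbf R_1,x,\mathbf R_2,y;E)=-\int_{\cal C}e^{zE}(2\pi z)^{-3/2}e^{-|\mathbf R_1-\mathbf R_2|^2/2z}\,p_z(x,y)\,dz .
\end{equation}
The contour runs from $0$ to any $t>0$ and then to $t+i\infty$. The integral converges absolutely unless both $\mathbf R_1=\mathbf R_2$ and $x=y$. Only the first segment can diverge, and its contribution is real.

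Permutations preserve the center of mass, so we take $\mathbf R_1=\mathbf R_2$ and study
\begin{equation}\label{rho}
\varrho(x,y;E)=-\frac1\pi{\rm Im}\,G^+=\frac1{2\pi}\int_{-\infty}^{\infty}e^{zE}(2\pi z)^{-3/2}p_z(x,y)\,ds,\qquad z=t+is .
\end{equation}
This is the kernel of $f_E(\hh)$, where $f_E(\epsilon)=(E-\epsilon)_+^{1/2}/[(2\pi)^{3/2}\Gamma(3/2)]$.

\subsection{Properties of the heat kernel}

We need two bounds. Along a Brownian bridge of duration $2$, the mean of $\int U$ is bounded uniformly in the endpoints, because the mean of $1/|\mathbf r|$ in an isotropic Gaussian is largest when the Gaussian is centered. Jensen's inequality then gives $p_2(x',y)\ge ce^{-|x'-y|^2/4}$. Hence $p_1(x,y)\le Cp_2(x',y)$ for $|x-x'|\le1$. By the semigroup property, $p_t(x,y)\le Cp_{t+1}(x',y)$ for $t\ge1$. We move $x$ and $y$ to the origin in unit steps and use that $p_t(0,0)$ decreases. This yields a constant $K$ such that
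\begin{equation}\label{Har}
p_t(x,y)\le Ce^{K(|x|+|y|)}p_t(0,0),\qquad t\ge1 .
\end{equation}

Put $\phi(x)=e^{-(K+1)|x|}$, and let $\Lambda(z)$ be one of the functions
\begin{equation}\label{Lam}
\int\phi(x)^2p_z(x,x)\,dx,\qquad \iint \Pi_1(x)\phi(x)^2\,\Pi_2(y)\phi(y)^2\,p_z(x,y)\,dx\,dy ,
\end{equation}
where $\Pi_1,\Pi_2$ are homogeneous polynomials. The second bound is
\begin{equation}\label{cplx}
|\Lambda(z)|\le Cp_{t'}(0,0),\qquad t'=({\rm Re}\sqrt z)^2=\tfrac12(|z|+{\rm Re}\,z),\qquad {\rm Re}\,z\ge1 .
\end{equation}
It is a form of dilation analyticity~\cite{Balslev}. Since $U$ is homogeneous of degree $-1$,
\[
p_t(x,y)=t^{-n/2}q\big(\sqrt t;x/\sqrt t,y/\sqrt t\big),\qquad q(\alpha;x,y)=(2\pi)^{-n/2}e^{-|x-y|^2/2}\big\langle e^{-\alpha\int_0^1U}\big\rangle ,
\]
where the average is over bridges from $x$ to $y$. The function $q$ is analytic for ${\rm Re}\,\alpha>0$, and $|q(\alpha)|\le q({\rm Re}\,\alpha)$. For real $z$, rescale the integration variables in Eq.~(\ref{Lam}) by $\sqrt z$. Then $z$ appears only in a power of $z$, in the factors $e^{-2(K+1)\sqrt z|x|}$ and in $q(\sqrt z)$, so the formula continues to ${\rm Re}\,z>0$. Taking absolute values replaces $\sqrt z$ by $\sqrt{t'}$, up to a power of $|z|/t'\le2$. Undoing the scaling and applying Eq.~(\ref{Har}) proves Eq.~(\ref{cplx}).

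\subsection{Mapping onto a Wigner molecule}

Let $Z=\min_{|x|=1}U(x)$, and let $M$ be the compact set on which this minimum is attained. Define
\begin{equation}
W(\xi)=\frac{U(\xi)}Z+\frac{|\xi|^2}2-\frac32\ \ge\ \frac1{|\xi|}+\frac{|\xi|^2}2-\frac32\ \ge\ 0 .
\end{equation}
This is the energy of $N$ classical charges in a unit trap, measured from its minimum. It vanishes exactly on $M$ and is analytic near $M$.

For $b>0$ put
\begin{equation}
w(\tau)=\frac2{\tau^2+b^2},\qquad r(\tau)=\frac{w(\tau)}Z .
\end{equation}
In the time $s=\int r^2d\tau$, the function $r$ is the radial imaginary-time Coulomb orbit of energy $Z^2b^2/2$. We apply the lens transformation~\cite{Niederer} along this orbit. Let $\partial_s\psi=-\hh\psi$, and set
\[
u(\tau,\xi)=r^{n/2}\exp\Big(\tfrac32\int^\tau w-\tfrac12\tau w|\xi|^2\Big)\psi(s,r\xi).
\]
Using $w'=-\tau w^2$ one finds
\begin{equation}\label{Weq}
\partial_\tau u=\tfrac12\nabla^2u-w(\tau)W(\xi)u .
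\end{equation}
The kernel of Eq.~(\ref{Weq}) from $\tau_1$ to $\tau_2$ is therefore
\begin{equation}\label{lens}
k^{\tau_1,\tau_2}(\xi_1,\xi_2)=(r_1r_2)^{n/2}\exp\Big(\tfrac32\int_{\tau_1}^{\tau_2}w+\tfrac12\tau_1w_1|\xi_1|^2-\tfrac12\tau_2w_2|\xi_2|^2\Big)\,p_s(r_1\xi_1,r_2\xi_2),
\end{equation}
where $s=\int_{\tau_1}^{\tau_2}r^2d\tau$, $r_i=r(\tau_i)$ and $w_i=w(\tau_i)$. The Coulomb singularities are handled by truncating $U$ and using monotone convergence. Since $W\ge0$, the kernel $k$ is bounded by the free kernel.

As $b\to0$, the coupling forces the paths onto $M$ at $\tau=0$. To describe this, let $\Omega=\{W\le W_0\}$ with $W_0$ small. For $\xi\in\Omega$, let $\lambda_j$ be the eigenvalues of the Hessian $W''(\xi)$, and let $g_j$ be the components of $g=\nabla W(\xi)$ in its eigenbasis. Put
\begin{equation}\label{aYD}
a_j=\frac{\sqrt{1+8\lambda_j}-1}2,\qquad
Y_j(0)=\frac{\sqrt\pi\,\Gamma(a_j+\frac32)}{\Gamma(\frac{a_j+1}2)\Gamma(\frac{a_j+3}2)},\qquad
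D_j(0)=\frac{\Gamma(\frac{a_j+1}2)^2}{\Gamma(1+\frac{a_j}2)^2},\qquad
\kappa_j=\frac{\pi-D_j(0)}{\lambda_j},
\end{equation}
with $\kappa_j=4\pi\ln2$ when $\lambda_j=0$. We choose $W_0$ so small that $a_j\ge-1/20$ on $\Omega$. The harmonic weight and its norm are
\begin{equation}\label{mb}
m_b(\xi)=e^{-\Phi(\xi)/b}\prod_{j=1}^n\Big[\frac{b^{a_j}}{Y_j(0)}\Big]^{1/2},\qquad
\Phi=\pi W-\tfrac12\sum_j\kappa_jg_j^2,\qquad J(b)=\int_\Omega m_b^2\,d\xi .
\end{equation}
Appendix~\ref{AppA} shows that, for small $W_0$,
\begin{equation}\label{Phi}
cW\le\Phi\le\pi W,\qquad |g|^2\le CW\qquad\text{on }\Omega .
\end{equation}
Thus $b^C\le J(b)\le b^{-C}$ for small $b$, and the region $W>b^{9/10}$ contributes only $O(e^{-cb^{-1/10}})$ to $J$. On the remaining region $\Phi\le\pi b^{9/10}$. It follows that
\begin{equation}\label{slow}
\int_\Omega|m_{b'}^2-m_b^2|\,d\xi=o(J(b))\qquad\text{if }b'/b=1+O(b^{1/2}).
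\end{equation}
Let $\mu_b$ be the probability measure on $M$ obtained from $m_b^2d\xi/J(b)$ by sending each $\xi$ to a nearest point of $M$, chosen measurably.

\subsection{Long-time limit}

The following estimate is proved in Appendix~\ref{AppB}.

\begin{lemma}\label{L1}
There is $\delta_0\in(0,1/2]$ such that, for $0<b\le\delta\le\delta_0$ and $W(\xi)\le b^{9/10}$,
\begin{equation}\label{L1eq}
\Big|\frac{k^{0,\delta}(\xi,\xi+\eta)}{m_b(\xi)}-\gamma_b(\eta)\Big|\le C\delta^{1/5}\gamma_b(\eta)+e(\eta),\qquad \int e(\eta)\,d\eta\le Ce^{-c\delta^{-1/5}} .
\end{equation}
Here $\gamma_b$ is a positive Gaussian function depending on $\xi$ and $\delta$. As $b\to0$ and $\xi\to\omega\in M$ at fixed $\delta$, it converges in $L^1$ to
\begin{equation}\label{gam}
\gamma_{\delta,\omega}(\eta)=\prod_j\delta^{-a_j/2}\Big(\frac{2a_j+1}{2\pi\delta}\Big)^{1/2}\exp\Big(-\frac{(a_j+1)\eta_j^2}{2\delta}\Big),
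\end{equation}
with the modes taken at $\omega$.
\end{lemma}

On $M$ all $a_j\ge0$, so $\|\gamma_{\delta,\omega}\|_1\ge1$. Now define
\begin{equation}\label{Psi}
\Psi_b(\xi,x)=r(0)^{n/2}e^{3\pi/2b}\,p_{s_b}\big(r(0)\xi,x\big),\qquad s_b=\int_0^1r^2d\tau=\frac{\pi}{Z^2b^3}+O(1).
\end{equation}
We have $\frac32\int_0^1w=3\pi/2b-3+o(1)$. By Eq.~(\ref{lens}), $\Psi_b(\xi,x)$ therefore equals $k^{0,1}(\xi,x/r(1))$ times a factor that is independent of $\xi$ and has a positive limit, locally uniformly in $x$.

\begin{lemma}\label{L2}
As $b\to0$ and $\xi\to\omega\in M$ with $W(\xi)\le b^{9/10}$, the limit
\begin{equation}\label{psi}
\psi_\omega(x)=\lim\,\Psi_b(\xi,x)/m_b(\xi)
\end{equation}
exists, locally uniformly in $x$. It is positive and jointly continuous in $(\omega,x)$, and it solves $\hh\psi_\omega=0$. For each $\omega$, the $N!$ functions $\psi_{\sigma\omega}$, where $\sigma$ runs over the permutations of the electrons, are linearly independent.
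\end{lemma}

\begin{proof}
\emph{Existence.} Write $k^{0,1}(\xi,x')=\int k^{0,\delta}(\xi,\xi+\eta)k^{\delta,1}(\xi+\eta,x')\,d\eta$. The last factor is at most $C$. By Eq.~(\ref{lens}) it converges locally uniformly to a positive continuous function as $b\to0$. Hence $I_\delta=\int\gamma_bk^{\delta,1}d\eta$ has a limit as $(b,\xi,x')$ tends to $(0,\omega,x'_0)$. Lemma~\ref{L1} gives
\[
|k^{0,1}/m_b-I_\delta|\le C\delta^{1/5}I_\delta+Ce^{-c\delta^{-1/5}} .
\]
The choice $\delta=\delta_0$ shows that $k^{0,1}/m_b$ is bounded. Then $I_\delta$ is bounded uniformly for small $\delta$, and the upper and lower limits of $k^{0,1}/m_b$ differ by $O(\delta^{1/5})$. So the limit exists along every such approach, which also gives continuity and local uniformity. For small fixed $\delta$ and $b\to0$, Lemma~\ref{L1} shows that $k^{0,\delta}/m_b$ has mass at least $1/2$ in $|\eta|\le1$. There $k^{\delta,1}$ is bounded below, so the limit is positive.

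\emph{The equation.} For bounded real $s'$, define $b'$ by $s_{b'}=s_b+s'$. Then $b'/b=1+O(b^3)$. The point $r(0)\omega$ corresponds, for the parameter $b'$, to $\xi'=[1+O(b^3)]\omega$. The ratio $m_{b'}(\xi')/m_b(\omega)$ tends to $1$, and so does the ratio of the prefactors in Eq.~(\ref{Psi}). Therefore
\begin{equation}\label{shift}
r(0)^{n/2}e^{3\pi/2b}\,p_{s_b+s'}\big(r(0)\omega,x\big)/m_b(\omega)\ \to\ \psi_\omega(x),
\end{equation}
locally uniformly in $(s',x)$. The left side solves the heat equation in $(s',x)$, and the limit does not depend on $s'$. Thus $\hh\psi_\omega=0$ in the sense of distributions.

\emph{Independence.} Let $r_\delta=2/(Z\delta^2)$. By Eqs.~(\ref{lens}) and~(\ref{shift}),
\[
k^{0,\delta}(\omega,\xi)/m_b(\omega)\ \to\ u_{\delta,\omega}(\xi)=r_\delta^{n/2}e^{-(3+|\xi|^2)/\delta}\,\psi_\omega(r_\delta\xi).
\]
Lemma~\ref{L1} and Fatou's lemma give $\|u_{\delta,\omega}-\gamma_{\delta,\omega}(\cdot-\omega)\|_1\le C\delta^{1/5}\|\gamma_{\delta,\omega}\|_1$. The points $\sigma\omega$ are distinct, because no two electrons coincide in $\omega$. The corresponding Gaussians have equal norms and widths $O(\sqrt\delta)$. Hence, as $\delta\to0$,
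\[
\Big\|\sum_\sigma c_\sigma u_{\delta,\sigma\omega}\Big\|_1=\Big[\sum_\sigma|c_\sigma|+o(1)\Big]\|\gamma_{\delta,\omega}\|_1 .
\]
If $\sum c_\sigma\psi_{\sigma\omega}=0$, the left side vanishes, and so all $c_\sigma=0$.
\end{proof}

By the semigroup property,
\[
p_{2s_b}(x,y)=e^{-3\pi/b}\int\Psi_b(\xi,x)\Psi_b(\xi,y)\,d\xi .
\]
We show that the points with $W(\xi)>b^{9/10}$ are negligible. Since $|\nabla\sqrt W|\le C$ on $\Omega\setminus M$, such a point is at distance at least $cb^{9/20}$ from the set $\{W\le b^{9/10}/4\}$. A Brownian path covers this distance in time $b$ with probability at most $Ce^{-cb^{-1/10}}$. If it does not, then $\int_0^bwW\ge b^{-1/10}/4$. Thus $k^{0,1}(\xi,x')\le Ce^{-cb^{-1/10}}$ for these $\xi$. Since $\int k^{0,1}(\xi,y')\,d\xi\le1$, their contribution to the integral is $o(J(b))$.

Lemma~\ref{L2} applies uniformly to the remaining points. By Eq.~(\ref{slow}), the $O(1)$ term in $s_b$ has no effect. We conclude that, as $t\to\infty$ and locally uniformly in $x,y$,
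\begin{equation}\label{heat}
p_t(x,y)=L(t)\Big[\int_M\psi_\omega(x)\psi_\omega(y)\,d\mu_b(\omega)+o(1)\Big],\qquad
L(t)=e^{-3\pi/b}J(b),\qquad t=\frac{2\pi}{Z^2b^3}.
\end{equation}
In particular, $p_t(0,0)/L(t)$ is bounded above and below.

\subsection{GF near threshold}

\begin{theorem}\label{T1}
Let $N\ge2$ and $b=\sqrt{2E}/Z$. As $E\to0^+$, locally uniformly in $x$ and $y$,
\begin{equation}\label{T1eq}
\varrho(x,y;E)=\cN(E)\Big[\int_M\psi_\omega(x)\psi_\omega(y)\,d\mu_b(\omega)+o(1)\Big],\qquad
\cN(E)=\frac{\sqrt3\,Z}{8\pi^3}\,b^2e^{-2\pi/b}J(b).
\end{equation}
\end{theorem}

\begin{proof}
It suffices to consider a sequence $E\to0$ along which $\mu_b$ converges weakly to some $\mu$. Put $\varrho_\infty(x,y)=\int\psi_\omega(x)\psi_\omega(y)\,d\mu$. By Eqs.~(\ref{Har}) and~(\ref{heat}), $\varrho_\infty\le Ce^{K(|x|+|y|)}$.

In Eq.~(\ref{rho}) take $t=2\pi/(Z^2b^3)$. The exponent of $L$ is $\cA(t)=3\pi(Z^2t/2\pi)^{1/3}$, and
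\[
\cA'(t)=E,\qquad tE=\pi/b,\qquad -\cA''(t)=\Delta^2\equiv\frac{2E}{3t},\qquad \cA'''(t)=O(t^{-8/3}).
\]
Thus $\Delta$ is of order $t^{-5/6}$. For $\Lambda$ as in Eq.~(\ref{Lam}), let $\Lambda_\infty$ be the same integral with $\varrho_\infty$ in place of $p_z$, and put
\[
\Lambda_t(\zeta)=e^{\zeta E/\Delta}\Lambda(t+\zeta/\Delta)/L(t).
\]
For real $\zeta$, the shift $t\to t+\zeta/\Delta$ changes $b$ by a relative amount $O(b^{1/2})$. Equations~(\ref{slow}) and~(\ref{heat}), with the dominating bound~(\ref{Har}), give $\Lambda_t(\zeta)\to\Lambda_\infty e^{\zeta^2/2}$. By Eq.~(\ref{cplx}), $|\Lambda(z)|\le Cp_{{\rm Re}\,z}(0,0)$. The analytic functions $\Lambda_t$ are therefore locally bounded, and Vitali's theorem extends the limit to complex $\zeta$.

Next we bound the tails. The function $\ln p_t(0,0)=-\cA(t)+O(\ln t)$ is convex. Its derivative at $t$ is at most its mean slope on $[t,2t]$, hence at most $-ct^{-2/3}$ for large $t$. So
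\[
p_{t'}(0,0)\le p_t(0,0)\,e^{-c(t'^{1/3}-t^{1/3})},\qquad t'\ge t .
\]
For $z=t+is$ and $t'$ from Eq.~(\ref{cplx}), we have $t'^{1/3}-t^{1/3}\ge c\min(s^2t^{-5/3},|s|^{1/3})$. With $s=v/\Delta$ this gives
\[
|\Lambda_t(iv)|\le C\exp\big[-c\min(v^2,|v|^{1/3})\big].
\]
Dominated convergence now yields
\begin{equation}\label{weak}
\frac1{2\pi}\int e^{zE}(2\pi z)^{-3/2}\Lambda(z)\,ds=\frac{e^{tE}L(t)}{(2\pi t)^{3/2}\sqrt{2\pi\Delta^2}}\,[\Lambda_\infty+o(1)]=\cN(E)\,[\Lambda_\infty+o(1)] .
\end{equation}

It remains to remove the test functions. The first choice of $\Lambda$ gives ${\rm Tr}[\phi f_E(\hh)\phi]\le C\cN(E)$. Put $v_x=\phi^{-1}p_1(x,\cdot)$. The map $x\mapsto v_x$ is continuous in $L^2$, and $\|v_x\|\le Ce^{(K+1)|x|}$. Moreover
\[
\varrho(x,y;E)=\big\langle v_x,\ \phi\,e^{2\hh}f_E(\hh)\phi\ v_y\big\rangle .
\]
The operator in the middle is positive, and its trace is at most $Ce^{2E}\cN(E)$. Hence the functions $\varrho/\cN$ are locally equicontinuous and bounded by $Ce^{(K+1)(|x|+|y|)}$.

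Let $\tilde\varrho$ be any locally uniform limit point. By Eq.~(\ref{weak}) with the second choice of $\Lambda$, all moments of $(\tilde\varrho-\varrho_\infty)\phi(x)^2\phi(y)^2$ vanish. This function decays exponentially, so its Fourier transform is analytic and vanishes identically. Thus $\tilde\varrho=\varrho_\infty$.
\end{proof}

\section{Green's function for $N$ electrons with spin}\label{Spin}

The Hamiltonian does not involve spin, so the GF of electrons is $G^+$ multiplied by the antisymmetrizer. For an allowed total spin $S$, let $\chi_S$ be the character of the Young diagram with columns of lengths $N/2+S$ and $N/2-S$. Put $d_S=\chi_S(1)$, and let $P_S=(d_S/N!)\sum_\sigma\chi_S(\sigma)\sigma$ be the associated projector on functions of $x$. The trace over spin states of total spin $S$ gives the LDOS
\begin{equation}\label{rhoS}
\varrho_S(x;E)=\frac{2S+1}{N!}\sum_\sigma\chi_S(\sigma)\varrho(x,\sigma x;E)=\frac{2S+1}{d_S}\big[(P_S\otimes P_S)\varrho\big](x,x;E).
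\end{equation}
The second form holds because $P_S$ is an orthogonal projector that commutes with $\hh$. For $N=2$ this gives the singlet and triplet terms $\frac12(\varrho_++\varrho_-)$ and $\frac32(\varrho_+-\varrho_-)$ of Ref.~\cite{Rusin}.

The alternating sum in Eq.~(\ref{rhoS}) could in principle cancel the leading term of Theorem~\ref{T1}. It does not. By Eq.~(\ref{psi}), $\psi_{\sigma\omega}(\sigma x)=\psi_\omega(x)$. So $P_S\psi_\omega$ is a nontrivial combination of the functions $\psi_{\sigma\omega}$, and it is not identically zero by Lemma~\ref{L2}. It solves $\hh\psi=0$, so it is real analytic on the connected set where no two electrons coincide. Consequently
\begin{equation}\label{nonzero}
P_S\psi_\omega(x)\ne0\quad\text{for almost every }x,
\end{equation}
for every $\omega\in M$ and every allowed $S$.

\section{LDOS for $N$ electrons}\label{LDOS}

We use one consequence of the resolution of singularities~\cite[Ch.~7]{AGV}. Let $W\ge0$ be real analytic and not identically zero, with $W(\omega)=0$. Then there are a number $\ell(\omega)>0$ and a neighborhood of $\omega$ such that
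\[
\int\chi\,e^{-W/b}d\xi=b^{\ell(\omega)+o(1)}
\]
for every smooth $\chi\ge0$ supported in that neighborhood with $\chi(\omega)>0$.

\begin{theorem}\label{T2}
For every $N\ge2$ and every allowed $S$, locally uniformly in $x$,
\begin{equation}\label{T2eq}
\varrho_S(x;E)=\cN(E)\Big[\frac{2S+1}{d_S}\int_M\big(P_S\psi_\omega(x)\big)^2d\mu_b(\omega)+o(1)\Big].
\end{equation}
The integral of $\varrho_S/\cN$ over any fixed ball stays between two positive constants as $E\to0^+$. Moreover
\begin{equation}\label{nugen}
\cN(E)=E^{\nu+o(1)}\exp\Big(-\frac{\sqrt2\,\pi Z}{\sqrt E}\Big),\qquad
\nu=1+\frac12\inf_{\omega\in M}\Big[\ell(\omega)+\sum_ja_j(\omega)\Big].
\end{equation}
\end{theorem}

\begin{proof}
Equation~(\ref{T2eq}) follows from Theorem~\ref{T1} and Eq.~(\ref{rhoS}). The integral of $(P_S\psi_\omega)^2$ over a ball is continuous in $\omega$ and positive by Eq.~(\ref{nonzero}). It is therefore bounded above and below on the compact set $M$.

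For the last claim, choose around each $\omega\in M$ a neighborhood as above in which $\sum_ja_j$ varies by less than $\varepsilon$. By Eq.~(\ref{Phi}), a finite cover of $M$ bounds $J(b)$ from above, and each single neighborhood bounds it from below. Letting $\varepsilon\to0$ gives $J(b)=b^{2\nu-2+o(1)}$.
\end{proof}

We call $M$ \emph{nondegenerate} if it is a finite union of $O(3)$ orbits and the only zero modes of $W''$ on $M$ are the rotations. Primes on sums and products will indicate the nonzero modes. Let $M_*$ be the union of the orbits on which $\sum'\sqrt{1+8\lambda_j}$ is smallest.

\begin{theorem}\label{T3}
If $M$ is nondegenerate, Eq.~(\ref{main}) holds locally uniformly in $x$, with the modes taken on $M_*$ and
\begin{equation}\label{CS}
C_S(x)=\frac{\sqrt3\,Z}{8\pi^3}\Big(\frac{\sqrt2}Z\Big)^{2\nu}\frac{2S+1}{d_S}\int_{M_*}\big(P_S\psi_\omega(x)\big)^2\,{\prod_j}'\frac1{Y_j(0)}\sqrt{\frac{\pi}{\lambda_jD_j(0)}}\ d\omega .
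\end{equation}
Here $d\omega$ is the surface measure, and $C_S(x)>0$ for almost every $x$. The set $M$ is nondegenerate for $N=2,3,4$, with the parameters given in Table~\ref{Tab}.
\end{theorem}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
$N$ & $Z$ & nonzero $\lambda_j$ & $\sqrt2\,\pi Z$ & $\nu$\\
\hline
2 & $1/\sqrt2$ & $3$ & $\pi$ & $9/4$\\
3 & $3$ & $3,\ \frac32,\ \frac32$ & $3\sqrt2\,\pi$ & $9/4+\sqrt{13}/2$\\
4 & $3\sqrt6$ & $3,\ \frac32,\ \frac32,\ \frac32,\ \frac34,\ \frac34$ & $6\sqrt3\,\pi$ & $9/4+3\sqrt{13}/4+\sqrt7/2$\\
\hline
\end{tabular}
\caption{Parameters of the threshold law~(\ref{main}). They hold for every total spin.}\label{Tab}
\end{table}

\begin{proof}
Write $\xi=\omega+z$ with $z$ normal to $M$. Only $|z|\le Cb^{9/20}$ matters. There $g_j=\lambda_jz_j+O(|z|^2)$, and
\[
\Phi=\tfrac12{\sum_j}'\lambda_jD_j(0)z_j^2+O(|z|^3),\qquad |z|^3/b\to0 .
\]
Also $b^{a_j(\xi)-a_j(\omega)}\to1$. Each nonzero mode thus contributes the factor $b^{a_j+1/2}Y_j(0)^{-1}[\pi/\lambda_jD_j(0)]^{1/2}$ to $\int m_b^2\,dz$, and each zero mode contributes $1$. Inserting this in Eq.~(\ref{T2eq}) gives Eqs.~(\ref{main}) and~(\ref{CS}). If $C_S(x)=0$, then by continuity $P_S\psi_\omega(x)=0$ for all $\omega\in M_*$. By Eq.~(\ref{nonzero}) this happens only on a null set.

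Now let $N\le4$. The constraint $|x|=1$ reads $\sum r_{ij}^2=N$. By strict convexity of $u^{-1/2}$, the sum $\sum1/r_{ij}$ is minimal exactly when all distances equal $r_0=\sqrt{2/(N-1)}$. In three dimensions this is possible for $N\le4$. So $M$ is the single $O(3)$ orbit of the regular simplex, and $Z=N(N-1)/2r_0$.

We have $W=\sum_{i<j}f(r_{ij})-3/2$ with $f(r)=1/(Zr)+r^2/(2N)$. Here $f'(r_0)=0$ and $f''(r_0)=3/N$. The nonzero eigenvalues of $W''$ are therefore $3/N$ times those of the Gram matrix of the vectors $\nabla r_{ij}$. This matrix has $2$ on the diagonal, $1/2$ for two edges with a common vertex, and $0$ otherwise. Its eigenvalues are
\[
(2)\ \text{ for }N=2,\qquad (3,\tfrac32,\tfrac32)\ \text{ for }N=3,\qquad (4,2,2,2,1,1)\ \text{ for }N=4 .
\]
Their number equals the codimension of $M$ in each case. This proves nondegeneracy and gives the table.
\end{proof}

\section{Discussion}\label{Dis}

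The pair provides a check. At contact, the density of states of the relative motion is proportional to $(e^{\pi/\sqrt\epsilon}-1)^{-1}$. Convolving it with $(E-\epsilon)^{1/2}$ gives a multiple of $E^{9/4}e^{-\pi/\sqrt E}$ as $E\to0$, as in Table~\ref{Tab}. When comparing with Ref.~\cite{Rusin}, note that the operator $-\nabla^2+1/r$ has Sommerfeld parameter $1/(2\sqrt\epsilon)$, whereas $1/\sqrt\epsilon$ is used there. Note also that, by Eq.~(\ref{GF}), the GF needs no energy cutoff when only one of the conditions $\mathbf R_1=\mathbf R_2$ and $x=y$ holds.

For free electrons the Pauli principle changes the threshold power. The singlet LDOS of a free pair scales as $E^2$ and the triplet LDOS as $E^3$. Theorem~\ref{T2} shows that Coulomb repulsion removes this difference for every $N$. The electrons leave the barrier as a large Wigner molecule whose $N!$ labelings are far apart, and these labelings can be combined into any permutation symmetry. The spin affects only the amplitude $P_S\psi_\omega$. By Theorem~\ref{T1}, every exchange term $\varrho(x,\sigma x;E)$ is positive near threshold at fixed $x$, and has the same order as the direct term. This includes the pseudo-LDOS of Ref.~\cite{Rusin}.

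The power $\nu$ cannot be obtained by multiplying pair factors. For $N=3$, one may weight the free density of states by the product of three Gamow factors~\cite{Alt}. This gives the correct exponential, but the power is $9/4+2-3/2+1/2=13/4$. The four terms come from the center of mass, the relative phase space, the three Gamow prefactors and the two shape modes. The true power for $\varrho(0,0;E)$ is $9/4+\sqrt{13}/2\approx4.05$, so the product is too large by a factor that diverges at threshold.

The results have the following limits. They concern $E\to0^+$ at fixed configurations, and we give no rate for the $o(1)$ terms. We do not obtain a closed form of the GF at finite energy for $N\ge3$. The functions $\psi_\omega$ are defined by the limit~(\ref{psi}) and are not evaluated in closed form. Theorems~\ref{T1} and~\ref{T2} hold for all $N$, but explicit values of $Z$ and $\nu$ for $N\ge5$ require the classical minimizers. These are central configurations of equal masses, which have been classified for $N=5,6$ in Ref.~\cite{Moczurad}.

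\section{Summary}

We determined the imaginary part of the GF of $N$ repelling electrons to leading order at the threshold of the continuum, Eq.~(\ref{T1eq}). Its energy dependence is carried by a Gamow factor and by the explicit integral $J(b)$ of Eq.~(\ref{mb}). Its spatial dependence is carried by positive zero-energy solutions labeled by the classical ground configurations. These solutions are linearly independent under permutations, so every spin sector obeys the same threshold law. For nondegenerate configurations this law is Eq.~(\ref{main}), and Table~\ref{Tab} lists its parameters for two, three and four electrons.

\appendix

\section{Oscillator functions}\label{AppA}

Let $2\lambda=a(a+1)$ with $a>-1/2$. The solution of $(1+s^2)Y''=2\lambda Y$ that behaves as $s^{-a}$ at infinity is
\begin{equation}
Y(s)=s^{-a}\,{}_2F_1\Big(\frac a2,\frac{a+1}2;a+\frac32;-s^{-2}\Big)=c_a\int_0^1u^{(a-1)/2}(1-u)^{a/2}(s^2+u)^{-a/2}du ,
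\end{equation}
with $c_a>0$. Define
\[
D(s)=\frac1{Y(s)}\int_s^\infty\frac{2Y(s')}{1+s'^2}\,ds' .
\]
Write $f\asymp g$ when $f/g$ lies between two positive constants. Uniformly for $a$ in compact sets,
\begin{equation}
Y\asymp(1+s)^{-a},\qquad D\asymp(1+s)^{-1},\qquad Y'=-\lambda DY,\qquad D'=\lambda D^2-\frac2{1+s^2}.
\end{equation}
The connection formula for ${}_2F_1$ at infinity~\cite{DLMF} gives the values $Y(0)$ and $D(0)$ in Eq.~(\ref{aYD}). Integrating the equation for $D$ gives $\kappa=\int_0^\infty D^2ds$. In particular $\kappa>0$, so $\Phi\le\pi W$.

On the bounded range of eigenvalues that occurs, $D(0)\ge d_0>0$ and $\kappa$ is bounded. We can therefore fix $\varepsilon>0$ such that $\kappa\,(\lambda+2\varepsilon)\le\pi-d_0/2$. For small $W_0$ all $\lambda_j\ge-\varepsilon$, and the vector $\eta=-(W''+2\varepsilon)^{-1}g$ is so small that the cubic Taylor remainder of $W$ is at most $\varepsilon|\eta|^2$. Then
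\[
0\le W(\xi+\eta)\le W(\xi)-\frac12\sum_j\frac{g_j^2}{\lambda_j+2\varepsilon}.
\]
This gives $|g|^2\le CW$ and $\Phi\ge d_0W/2$, which proves Eq.~(\ref{Phi}).

\section{Proof of Lemma~\ref{L1}}\label{AppB}

Throughout, $u=\tau+b\le2\delta_0$, $W(\xi)\le b^{9/10}$ and $|g|\le Cb^{9/20}$. Brackets denote the average over a Brownian path $\eta(\tau)$ started at $0$. We compare $W(\xi+\eta)$ with its Taylor polynomial
\[
V(\eta)=W(\xi)+g\cdot\eta+\tfrac12\sum_j\lambda_j\eta_j^2 .
\]

\emph{The harmonic problem.} Put $y_j(\tau)=b^{-a_j}Y_j(\tau/b)\asymp u^{-a_j}$ and $\cD_j(\tau)=b^{-1}D_j(\tau/b)\asymp1/u$. These satisfy $y_j'=-\lambda_j\cD_jy_j$ and $\cD_j'=\lambda_j\cD_j^2-w$. It follows that
\begin{equation}
F(\tau,\eta)=e^{-W(\xi)\int_\tau^\infty w}\prod_jy_j^{-1/2}\exp\Big(-\tfrac12\lambda_j\cD_j\eta_j^2-g_j\cD_j\eta_j+\tfrac12g_j^2\int_\tau^\infty\cD_j^2\Big)
\end{equation}
solves $\partial_\tau F+\frac12\nabla^2F=wVF$, with $F(0,0)=m_b(\xi)$. The drift $\nabla\ln F$ is affine in $\eta$, with coefficients that are bounded for fixed $b$. Girsanov's theorem~\cite{KS} therefore gives, for any event $A$ determined by time $\tau$,
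\begin{equation}\label{Gir}
\big\langle e^{-\int_0^\tau wV}1_A\big\rangle=m_b\,\bQ\big[F(\tau,\eta(\tau))^{-1}1_A\big].
\end{equation}
Under the probability $\bQ$ the path is Gaussian:
\begin{equation}
\eta_j(\tau)=y_j(\tau)\int_0^\tau\frac{d\beta_j(s)-g_j\cD_j(s)\,ds}{y_j(s)},
\end{equation}
where $\beta$ is a Brownian motion. Since $a_j\ge-1/20$, its mean and variance satisfy
\begin{equation}\label{mv}
|\bar\eta_j|\le C|g|(u/b)^{1/20}\le Cb^{2/5}u^{1/20}\le Cu^{9/20},\qquad
c\tau\le v_j=y_j^2\int_0^\tau y_j^{-2}\le Cu .
\end{equation}

Define $\gamma_b$ as the $\bQ$-density of $\eta(\delta)$ divided by $F(\delta,\cdot)$. As $b\to0$ and $\xi\to\omega$, the quantities $W(\xi)$, $g$ and $\bar\eta$ tend to zero, while
\[
y_j(\delta)\to\delta^{-a_j},\qquad \lambda_j\cD_j(\delta)\to a_j/\delta,\qquad v_j\to\delta/(2a_j+1).
\]
This proves the convergence to Eq.~(\ref{gam}).

\emph{Two Gaussian estimates.} Let $B_\tau$ be the event that $|\eta(s)|\ge\frac12(s+b)^{2/5}$ for some $s\le\tau$. On each dyadic interval of $s+b$, the function $y_j$ varies by a bounded factor. Apply the reflection principle to the martingale $\int d\beta_j/y_j$ on each such interval, use Eq.~(\ref{mv}), and sum. For small $\delta_0$ this gives
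\begin{equation}\label{B1}
\bQ(B_\tau)\le Ce^{-c\tau^{-1/5}},\qquad b\le\tau\le\delta_0 .
\end{equation}

Next we claim that $\lambda_j\cD_jv_j\le1-c$. This is clear for $\lambda_j\le0$. For $\lambda_j>0$, the function $z_j=v_j/y_j$ solves $z_j''=\lambda_jwz_j$ and vanishes at $0$. It is convex, so $z_j'\ge z_j/\tau$. Its Wronskian with $y_j$ equals $1$. Hence $1-\lambda_j\cD_jv_j=y_jz_j'\ge v_j/\tau\ge c$, as claimed.

For $b\le\tau\le\delta_0$, the quantities $W(\xi)/\tau$, $|g|^2/\tau$ and $|\bar\eta|^2/\tau$ are $O(\tau^{-1/10})$. So for every $\varepsilon>0$,
\[
\ln F^{-1}\le C_\varepsilon\tau^{-1/10}+\tfrac12\sum_j\big(\lambda_j\cD_j+\varepsilon/\tau\big)(\eta_j-\bar\eta_j)^2 .
\]
Choosing $\varepsilon$ small, we find a fixed $p>1$ with $\bQ[F^{-p}]\le e^{C\tau^{-1/10}}$. Equations~(\ref{Gir}) and~(\ref{B1}) and H\"older's inequality then give
\begin{equation}\label{B2}
\big\langle e^{-\int_0^\tau wV}\big\rangle\le m_be^{C\tau^{-1/10}},\qquad
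\big\langle e^{-\int_0^\tau wV}1_{B_\tau}\big\rangle\le Cm_be^{-c\tau^{-1/5}} .
\end{equation}

\emph{Comparison with the exact weight.} Call the region $|\eta(s)|<(s+b)^{2/5}$ the tube. We have $w(s)\le4/(s+b)^2$. For a path that stays in the tube up to a time $\tau\le\delta$, Taylor's theorem gives
\begin{equation}\label{tube}
\int_0^\tau w\,|W(\xi+\eta)-V(\eta)|\,ds\le C\int_0^\tau(s+b)^{-4/5}ds\le C\delta^{1/5}.
\end{equation}
On paths that stay in the tube up to $\delta$, the exact and harmonic weights thus agree up to a factor $1+O(\delta^{1/5})$. This gives the first term on the right of Eq.~(\ref{L1eq}). By Eq.~(\ref{B2}), the other paths have total harmonic weight at most $Cm_be^{-c\delta^{-1/5}}$. It remains to prove the same bound for their exact weight.

Let $\tau_k=2^{-k}\delta$, and choose $k_0$ with $b\le\tau_{k_0}<2b$. Since $W\ge0$, the paths that leave the tube before $\tau_{k_0}$ have weight at most their probability, which is at most $Ce^{-cb^{-1/5}}$. Since $m_b\ge e^{-Cb^{-1/10}}$, this is at most $Cm_be^{-c'\delta^{-1/5}}$.

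Now consider the paths that first leave the tube during $(\tau,2\tau]$, where $\tau=\tau_k$ and $1\le k\le k_0$. After time $\tau$ we discard the potential, which can only increase the weight. Before time $\tau$ we replace $W$ by $V$, at the cost of a bounded factor by Eq.~(\ref{tube}). For each such path, either $B_\tau$ occurs, or the increment of the path after $\tau$ reaches $\frac12\tau^{2/5}$ within time $\tau$. The second event is independent of the past and has probability at most $Ce^{-c\tau^{-1/5}}$. In both cases Eq.~(\ref{B2}) bounds the weight by $Cm_be^{-c'\tau^{-1/5}}$. The sum over $k$ is at most $Cm_be^{-c''\delta^{-1/5}}$, which completes the proof. \hfill$\square$

\end{document}
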